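\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The Chen-Ruan Ring of the Mirror Quintic]{A Short Computation of the Chen-Ruan Ring\\ of the Mirror Quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short derivation of the Chen-Ruan cohomology ring of the mirror
quintic orbifold, first computed by Park and Poddar. On the quintic itself
every obstruction bundle is $\oo(1)$ tensored with a vector space, so only its
rank matters. Consequently, in a natural basis of the even cohomology, every
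nonzero $3$-point function equals $1/25$. We also evaluate the cup product of
the residue classes in the middle cohomology by direct integration.
\end{abstract}

\maketitle

\section{Introduction}

The product in Chen-Ruan cohomology (cf.~\cite{CR}) is defined by integrals
that contain the Euler class of an obstruction bundle. The mirror quintic was
an early example in which such integrals were evaluated for a nontrivial
bundle. Park and Poddar \cite{PP} found the bundle from the period matrices of
curves of genus two. They integrated its Euler class by desingularization and
again by localization, and they obtained the product on the middle cohomology
from Mavlyutov's residue formula \cite{Ma} and a Gr\"obner basis computation.

Period matrices have since been eliminated from the problem. Borisov, Chen and
Smith \cite{BCS}, for toric stacks, and Chen and Hu \cite{CH}, for abelian
orbifolds, split the normal bundle of a sector into eigenbundles and determined
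which of them occur in the obstruction bundle (cf.~\cite{JKK}, \cite{He} for
arbitrary groups). The simplest earlier treatment of the twisted products of
the mirror quintic that we know is in \cite{CH}. There the product is rewritten
in terms of fractional Thom forms, and the problem is reduced to the Chern
numbers of orbifold line bundles over the curve sectors.

Our point is that one need not split the normal bundle, select its summands, or
compute a Chern number on an orbifold. On the quintic, the normal bundle of a
fixed locus is $\oo(1)$ tensored with a constant representation. Hence the
Euler class of the obstruction bundle is a power of the hyperplane class, and
each nonzero integral is the degree $5$ divided by the order $125$ of the
group. This treats points, curves and the untwisted sector together, and gives
the whole ring (Theorem~\ref{thm:ring}). Apart from its definition, the only
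fact about the obstruction bundle that we use is its rank, which expresses that
the product is graded and is also used in \cite{PP} and \cite{CH}. For
completeness we prove that too.

To recover the explicit products of residue classes found in \cite{PP}, we
push one integral forward to $\pp^3$ (Theorem~\ref{thm:middle}). Two
determinants and Lagrange's interpolation identity then replace both the
general cup product formulas of \cite{CG}, \cite{Ma} and the computation in the
Jacobian ring. The last section compares our numbers with those of \cite{PP};
two normalizations and one count need care. We use throughout that the mirror
quintic is a global quotient, and we do not discuss the conjectural method for
other toric hypersurfaces outlined in \cite{PP}.

Several ingredients are borrowed. The labelling of sectors is that of Lee and
Shoemaker \cite{LS}, and the passage from the tangent bundle to the normal
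bundle is in Fantechi and G\"ottsche \cite{FG}. Product formulas of the same
shape as ours are known for weighted projective spaces (cf.~\cite{BMP}). The
integral in Section~\ref{sec:middle} is the Yukawa coupling of \cite{CDGP}.
Its expression by a Kodaira-Spencer form is classical (cf.~\cite{Ca}), and our
pushforward is an elementary version of the description of toric residues as
traces (cf.~\cite{Co}, \cite{BM}).

\section{Preliminaries}

\subsection{Mirror Quintic}\label{subsec:quintic}

Fix $\psi\in\cc$ with $\psi^5+5^5\neq0$, and put
$$
m=x_1x_2x_3x_4x_5,\qquad f=x_1^5+\dots+x_5^5+\psi m,\qquad
Q=Q_\psi=\{f=0\}\subset\pp^4 .
$$
The polynomials $F_i=x_i\,\partial f/\partial x_i=5x_i^5+\psi m$ satisfy
\begin{equation}\label{eq:F}
\sum_{i=1}^5F_i=5f,\qquad \prod_{i=1}^5(F_i-\psi m)=5^5m^5 .
\end{equation}
If all $F_i$ vanish, the second identity gives $m=0$, and then $x=0$. In
particular $Q$ is smooth.

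Let $\zeta=\exp(2\pi\ii/5)$. Let $\Gamma\subset SL(5,\cc)$ be the group of matrices
$$
g=\mathrm{diag}(\zeta^{a_1(g)},\dots,\zeta^{a_5(g)}),\qquad
a_i(g)\in\{0,\dots,4\},\quad \sum_i a_i(g)\equiv0 \pmod 5,
$$
and let $G\cong(\zz_5)^3$ be its quotient by the scalars. The \emph{mirror
quintic} is the orbifold $X=[Q/G]$.

Cohomology has complex coefficients, and $h=c_1(\oo(1))$. If $Z\subset Q$ is a
closed $G$-invariant complex submanifold, then
$$
H^*([Z/G])=H^*(Z)^G,\qquad \int^{orb}_{[Z/G]}=\frac1{125}\int_Z\ ,
$$
whether or not $G$ acts effectively on $Z$.

\subsection{Twisted and Tricyclic Sectors}

For a tuple $\bg=(g_1,\dots,g_k)$ in $\Gamma$, let $K$ be the subgroup it
generates, and set
$$
I(\bg)=\{\,i \mid a_i(g_j)\neq0\text{ for some }j\,\},\qquad
Z_\bg=Q\cap\{x_i=0\text{ for } i\in I(\bg)\}.
$$
The linear space in this intersection is $L=\pp((\cc^5)^K)$. The determinant
condition excludes $|I(\bg)|=1$. If $I(\bg)$ is empty, then $Z_\bg=Q$.
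Otherwise $f|_L$ is a Fermat polynomial, so $L$ is transverse to $Q$, and
$Z_\bg$ is a smooth plane quintic, a set of five points, or empty, according as
$|I(\bg)|$ is $2$, $3$, or larger. The five points form one $G$-orbit.

Thus, whenever $|I(\bg)|\le3$, the manifold $Z_\bg$ has dimension $3-|I(\bg)|$
and degree $5$, so that
\begin{equation}\label{eq:degree}
\frac1{125}\int_{Z_\bg}h^{\,n}=
\begin{cases}1/25&\text{if } n=3-|I(\bg)|,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
By transversality its normal bundle in $Q$ is the restriction of
$N_{L/\pp^4}=\mathrm{Hom}(\oo(-1),\cc^5/(\cc^5)^K)$. That is,
\begin{equation}\label{eq:normal}
N_{Z_\bg/Q}=\oo(1)\otimes\cc^{I(\bg)} .
\end{equation}
Here $K$ acts only on the second factor, because it fixes every vector in the
fibers of $\oo(-1)|_L$.

The \emph{$k$-sectors} of $X$ are the components of the quotient by $G$ of the
space of pairs consisting of a point $[x]\in Q$ and a $k$-tuple in its
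stabilizer. An element of $G$ that fixes $[x]$ has exactly one lift to $\Gamma$
that fixes the vector $x$. Hence the $k$-sectors are
$$
X_{(\bg)}=[Z_\bg/G],\qquad \bg\in\Gamma^k,\quad |I(\bg)|\le3 .
$$
Those with $k=3$ and $g_1g_2g_3=1$ are called \emph{tricyclic}. The $1$-sectors
are indexed by $S=\{g\in\Gamma : |I(g)|\le3\}$. This set consists of the
identity, $10\cdot4=40$ elements with $|I(g)|=2$, and $10\cdot12=120$ elements
with $|I(g)|=3$.

\section{Chen-Ruan Orbifold Cohomology}

We write out the definitions of \cite{CR} for $X$. By \eqref{eq:normal}, the
degree shifting number of $g\in S$ is the integer
$\iota(g)=\frac15\sum_ia_i(g)$. It satisfies $\iota(g)+\iota(g^{-1})=|I(g)|$.
By definition
$$
H^n_{orb}(X)=\bigoplus_{g\in S}H^{n-2\iota(g)}(Z_g)^G .
$$
We write $h^ke_g$ for the class $h^k|_{Z_g}$ in the summand indexed by $g$. It
has orbifold Hodge type $(k+\iota(g),k+\iota(g))$, and it is zero for
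$k>3-|I(g)|$.

\begin{proposition}\label{prop:basis}
The classes $h^ke_g$ with $g\in S$ and $0\le k\le 3-|I(g)|$ form a basis of the
even part of $H^*_{orb}(X)$. The odd part is $H^3(X)=H^3(Q)^G$, and it has
dimension $4$.
\end{proposition}

\begin{proof}
By the Lefschetz hyperplane theorem and duality, powers of $h$ span $H^*(Q)$
outside degree $3$. If $Z_g$ is a curve, the fifth powers of its three
coordinates identify $Z_g/G$ with a line. If $Z_g$ is finite, $Z_g/G$ is a
point. It remains to find $\dim H^3(X)$. A smooth quintic threefold and a
smooth plane quintic have Euler numbers $-200$ and $-10$. Averaging the
Lefschetz fixed point formula over $G$ gives
\[
4-\dim H^3(X)=\frac1{125}\sum_{g\in S}\chi(Z_g)
=\frac{-200-40\cdot10+120\cdot5}{125}=0 .\qedhere
\]
\end{proof}

\subsection{Obstruction Bundle}

Let $X_{(\bg)}$ be tricyclic. Let $\Sigma\to\pp^1$ be the connected Galois
cover with group $K$ that is unramified outside $0,1,\infty$ and has monodromy
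$g_1,g_2,g_3$ around these points. The obstruction bundle is the
$G$-equivariant bundle
$$
E_{(\bg)}=\bigl(TQ|_{Z_\bg}\otimes H^{0,1}(\Sigma)\bigr)^K
$$
on $Z_\bg$. In forming the invariants, $g\in K$ acts on the first factor by its
differential and on the second by $(g^{-1})^*$. The group $G$ acts through the
first factor. The rank formula of Chen and Ruan \cite{CR} reads
\begin{equation}\label{eq:rank}
\rank E_{(\bg)}=\iota(g_1)+\iota(g_2)+\iota(g_3)-|I(\bg)| .
\end{equation}
A direct proof is included in Subsection~\ref{subsec:summands}.

\subsection{Orbifold Cup Product}

Let $\eta_j\in H^*(Z_{g_j})^G$ with $g_j\in S$. The pairing and the $3$-point
function are
\begin{equation}\label{eq:3point}
\langle\eta_1,\eta_2\rangle_{orb}=\frac1{125}\int_{Z_{g_1}}\eta_1\eta_2,\qquad
\langle\eta_1,\eta_2,\eta_3\rangle_{orb}
=\frac1{125}\int_{Z_\bg}\eta_1\eta_2\eta_3\;e(E_{(\bg)}) .
\end{equation}
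The first formula applies when $g_1g_2=1$, and the second when
$\bg=(g_1,g_2,g_3)$ labels a tricyclic sector. In all other cases the value is
zero. The pairing is nondegenerate by Poincar\'e duality, and the product is
defined by
$\langle\eta_1\cup_{orb}\eta_2,\eta_3\rangle_{orb}
=\langle\eta_1,\eta_2,\eta_3\rangle_{orb}$.

\section{Computations for the Mirror Quintic}

\subsection{The Ring}

\begin{theorem}\label{thm:ring}
Let $g_1,g_2,g_3\in S$ and $k_1,k_2,k_3\ge0$.
\begin{itemize}
\item[(i)] If $g_1g_2g_3=1$, $|I(\bg)|\le3$ and $\sum_j(k_j+\iota(g_j))=3$, then
$$
\langle h^{k_1}e_{g_1},\,h^{k_2}e_{g_2},\,h^{k_3}e_{g_3}\rangle_{orb}=\frac1{25}.
$$
Otherwise this $3$-point function is zero.
\item[(ii)] If $|I(g_1)\cup I(g_2)|\le3$, then
$$
h^{k_1}e_{g_1}\cup_{orb}h^{k_2}e_{g_2}
=h^{\,k_1+k_2+\iota(g_1)+\iota(g_2)-\iota(g_1g_2)}\,e_{g_1g_2}.
$$
Otherwise this product is zero.
\item[(iii)] Even classes of positive degree annihilate $H^3(X)$. On the
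$4$-dimensional space $H^3(X)$ the product is the ordinary cup product, and it
equals $h^3$ times a nondegenerate skew-symmetric form.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We may assume that $X_{(\bg)}$ is tricyclic. The group $K$ acts trivially
on $TZ_\bg$, and $H^{0,1}(\Sigma)^K=H^{0,1}(\pp^1)=0$. So only the normal
bundle contributes to $E_{(\bg)}$, and \eqref{eq:normal} gives an isomorphism
of vector bundles on $Z_\bg$,
$$
E_{(\bg)}\cong\oo(1)\otimes\bigl(\cc^{I(\bg)}\otimes H^{0,1}(\Sigma)\bigr)^K .
$$
The second factor is a vector space. Therefore $e(E_{(\bg)})=h^r$ in
$H^*(Z_\bg)$, where $r=\rank E_{(\bg)}$. The integrand in \eqref{eq:3point} is
$h^{k_1+k_2+k_3+r}$, and (i) follows from \eqref{eq:degree} and \eqref{eq:rank}.

(ii) If $|I(g_1)\cup I(g_2)|>3$, no tricyclic sector contributes. Otherwise
$g_1g_2\in S$, and the exponent in (ii) is nonnegative because
$a_i(g_1g_2)\le a_i(g_1)+a_i(g_2)$. Pair the right side with $h^{k_3}e_{g_3}$.
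The result is zero unless $g_3=(g_1g_2)^{-1}$. In that case
$|I(g_3)|=\iota(g_1g_2)+\iota(g_3)$, so \eqref{eq:degree} gives exactly the value
in (i). Both sides of (ii) pair to zero with odd classes. Hence they are equal.

(iii) A class in $H^3(X)$ restricts to zero on curves and points, so only
$\bg=(1,1,1)$ contributes to its $3$-point functions. That sector gives the
ordinary cup product. Now use $H^5(Q)=0$ and Poincar\'e duality.
\end{proof}

Proposition~\ref{prop:basis} and Theorem~\ref{thm:ring} determine the graded
ring $H^*_{orb}(X)$, since all nondegenerate skew-symmetric forms on $\cc^4$
are equivalent.

\subsection{Rank and Summands of the Obstruction Bundle}\label{subsec:summands}

The reader who accepts the standard formula \eqref{eq:rank} does not need this
subsection for Theorem~\ref{thm:ring}. We prove that formula by the classical
count of differentials on an abelian cover of $\pp^1$. The count also gives the
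description of $E_{(\bg)}$ as an orbifold bundle found in \cite{PP}, in the
form of \cite{BCS} and \cite{CH}.

For $i\in I(\bg)$, let $N_i$ be the normal bundle of the hyperplane $\{x_i=0\}$,
restricted to $Z_\bg$. Then $N_{Z_\bg/Q}=\bigoplus N_i$ equivariantly. The
number $s_i=\frac15\sum_j a_i(g_j)$ is $1$ or $2$.

\begin{proposition}\label{prop:summands}
We have $E_{(\bg)}\cong\bigoplus_{s_i=2}N_i$ as $G$-equivariant bundles. In
particular its rank is $\sum_{i\in I(\bg)}(s_i-1)$, which is \eqref{eq:rank}.
\end{proposition}

\begin{proof}
Fix $i$ and put $\theta_j=a_i(g_j)/5$. By complex conjugation, the multiplicity
of $N_i$ is the dimension of the space of holomorphic $1$-forms $\beta$ on
$\Sigma$ with $g_j^*\beta=\exp(-2\pi\ii\theta_j)\beta$ for all $j$. The
meromorphic forms with this property are
$$
\beta=p(z)\,z^{-\theta_1}(z-1)^{-\theta_2}\,dz,\qquad p\in\cc(z).
$$
Such a form is holomorphic on $\Sigma$ exactly when its leading exponent in a
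local coordinate exceeds $-1$ at every point of $\pp^1$. At the finite points
this says that $p$ is a polynomial. At infinity it says that
$\deg p<\theta_1+\theta_2-1$. So the dimension is $1$ if $\theta_1+\theta_2>1$,
that is, if $s_i=2$, and it is $0$ otherwise.
\end{proof}

\section{Ordinary Cup Product on the Middle Cohomology}\label{sec:middle}

We now write the form in Theorem~\ref{thm:ring}(iii) in the basis of residues.
Let $\Omega$ be the contraction of $dx_1\wedge\dots\wedge dx_5$ with the Euler
field $\sum x_i\,\partial/\partial x_i$, and set
$$
\omega_k=\Res\frac{m^k\,\Omega}{f^{k+1}}\in H^3(Q)^G .
$$
The period of a residue over a cycle is $(2\pi\ii)^{-1}$ times the integral of
the rational form over a tube around the cycle. For a simple pole this gives
$\Res(\frac{df}{f}\wedge\alpha)=\alpha|_Q$ (cf.~\cite{Gr}). In particular
$\omega_0$ is represented by a holomorphic $3$-form $\omega=\omega(\psi)$. A
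tube can be kept fixed while $\psi$ varies slightly, so the Gauss-Manin
derivative is
\begin{equation}\label{eq:GM}
\nabla_\psi\,\omega_k=-(k+1)\,\omega_{k+1}.
\end{equation}

\begin{theorem}\label{thm:middle}
For $0\le k\le3$, the Hodge component $\omega_k^{3-k,k}$ spans $H^{3-k,k}(X)$, and
$$
\omega_k^{3-k,k}\cup\omega_{3-k}^{k,3-k}
=\frac{(-1)^{k+1}(2\pi\ii)^3}{k!\,(3-k)!\,(\psi^5+5^5)}\;h^3 .
$$
\end{theorem}

\begin{proof}
\emph{Step 1: a representative of $\omega_3$.}
By Subsection~\ref{subsec:quintic}, $F_1,\dots,F_4$ have no common zero on $Q$.
Define
$$
\rho_i=\frac{|F_i|^2}{|F_1|^2+\dots+|F_4|^2},\qquad
w=-m\sum_{i=1}^4\frac{\rho_i}{F_i}\;x_i\frac{\partial}{\partial x_i}.
$$
Then $w$ is a smooth vector field of type $(1,0)$ near $Q$ in $\pp^4$, and
$w(f)=-m=-\partial f/\partial\psi$. So for small real $t$ the flow of
$\partial_t+w+\bar w$ gives diffeomorphisms $\varphi_t:Q_\psi\to Q_{\psi+t}$.
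Let $\alpha_k$ be the coefficient of $t^k$ in the Taylor expansion of
$\varphi_t^*\,\omega(\psi+t)$. It is closed, and it represents $(-1)^k\omega_k$
by \eqref{eq:GM}.

Take local holomorphic functions $u_1,u_2,u_3$ on $\pp^4$ that are coordinates
on $Q$, and write $\omega(\psi+t)=b(u,t)\,du_1\wedge du_2\wedge du_3$. The
$(0,1)$ part of $\varphi_t^*du_i$ is $t\,\dbar(wu_i)+O(t^2)$. Hence $\alpha_k$
has antiholomorphic degree at most $k$, so that
\begin{equation}\label{eq:filtration}
\omega_k\in H^{3,0}\oplus\dots\oplus H^{3-k,k},
\end{equation}
and the $(0,3)$ part of $\alpha_3$ is
$b(u,0)\,\dbar(wu_1)\wedge\dbar(wu_2)\wedge\dbar(wu_3)$.

On the dense open set where $mF_1\cdots F_5\neq0$, choose $u_i=\log(x_i/x_4)$.
In the chart $x_4=1$ we have
$\omega=dx_1\wedge dx_2\wedge dx_3/(\partial f/\partial x_5)$, so
$b(u,0)=m/F_5$. From $wu_i=-m(\rho_i/F_i-\rho_4/F_4)$ and $\sum\rho_i=1$ we get
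$$
\dbar(wu_i)=-m\sum_{j=1}^3\Bigl(\frac{\delta_{ij}}{F_i}+\frac1{F_4}\Bigr)\dbar\rho_j .
$$
Since $F_1+\dots+F_4=-F_5$ on $Q$, the determinant of this system is
$m^3F_5/(F_1F_2F_3F_4)$. As $\omega$ has type $(3,0)$, we conclude that
\begin{equation}\label{eq:integral}
-\int_Q\omega_0\cup\omega_3=\int_Q\omega\wedge\alpha_3
=\int_Q\frac{m^4}{F_1F_2F_3F_4}\;\omega\wedge d\rho_1\wedge d\rho_2\wedge d\rho_3 .
\end{equation}

\emph{Step 2: a change of variables.}
Consider the map $\gamma=[F_1:\dots:F_4]:Q\to\pp^3$, the coordinates
$z_i=F_i/F_4$ on its target, and the polynomial
$$
P(T)=5^5T^5-\prod_{i=1}^5(F_i-\psi T)=(\psi^5+5^5)\,T^5+\cdots .
$$
By \eqref{eq:F}, $P(m)=0$. The matrix
$(x_j\,\partial F_i/\partial x_j)=(25x_i^5\delta_{ij}+\psi m)$ has determinant
$$
25^5m^5\Bigl(1+\frac{\psi m}{25}\sum_ix_i^{-5}\Bigr)=5^4\,m\,P'(m).
$$
Using $\sum F_i=5f$, we obtain
$dF_1\wedge\dots\wedge dF_4\wedge df=125\,P'(m)\,dx_1\wedge\dots\wedge dx_5$.
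Divide by $F_1F_2F_3F_4f$ and contract with the Euler field. Writing
$\lambda=d\log z_1\wedge d\log z_2\wedge d\log z_3$, we find
$$
5\,d\log(f/F_4)\wedge\lambda=\frac{125\,P'(m)}{F_1F_2F_3F_4}\,\frac{\Omega}{f}.
$$
Taking residues gives $\lambda=25P'(m)\,\omega/(F_1F_2F_3F_4)$ on $Q$. So
\eqref{eq:integral} equals
\begin{equation}\label{eq:push}
\frac1{25}\int_Q\frac{m^4}{P'(m)}\;
\gamma^*(\lambda\wedge d\rho_1\wedge d\rho_2\wedge d\rho_3),
\end{equation}
where $\lambda$ and the $\rho_i$ are now regarded on $\pp^3$.

\emph{Step 3: summation over the fibers.}
Fix a general vector $(F_1,\dots,F_5)$ with sum zero. The roots of $P$ are
simple and nonzero, because this holds at $F_i=\zeta^i$, where
$P=(\psi^5+5^5)T^5-1$. For each root $T$, the equations
$5x_i^5=F_i-\psi T$ and $m=T$ have $5^4$ solutions in $\cc^5$. These give $125$
points of the fiber of $\gamma$, and every point of the fiber arises from
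exactly one root. By Lagrange's identity, the sum of $m^4/P'(m)$ over the fiber is
$$
125\sum_{P(T)=0}\frac{T^4}{P'(T)}=\frac{125}{\psi^5+5^5}.
$$
On $\pp^3$, put $\vartheta_i=\arg z_i$. The $|z_i|$ are functions of
$(\rho_1,\rho_2,\rho_3)$, so
$$
\lambda\wedge d\rho_1\wedge d\rho_2\wedge d\rho_3
=\ii^3\,d\rho_1\wedge d\vartheta_1\wedge d\rho_2\wedge d\vartheta_2\wedge
d\rho_3\wedge d\vartheta_3 .
$$
The coordinates on the right are positively oriented, and
$(\rho_1,\rho_2,\rho_3)$ ranges over a simplex of volume $1/6$. This form
therefore has integral $(2\pi\ii)^3/6$, and \eqref{eq:push} yields
$$
\int_Q\omega_0\cup\omega_3=-\frac{5\,(2\pi\ii)^3}{6\,(\psi^5+5^5)} .
$$

By \eqref{eq:filtration}, the product in the theorem equals
$\omega_k\cup\omega_{3-k}$. Since $\int_Qh^3=5$, the case $k=0$ is proved. Also
by \eqref{eq:filtration}, $\omega_0\cup\omega_2=0$ for all $\psi$.
Differentiating with \eqref{eq:GM} gives
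$\omega_1\cup\omega_2=-3\,\omega_0\cup\omega_3$, which is the case $k=1$. The
other two cases follow by skew-symmetry. In particular the four classes
$\omega_k^{3-k,k}$ are nonzero. They have different Hodge types, so they form a
basis of $H^3(X)$ by Proposition~\ref{prop:basis}.
\end{proof}

\section{Comparison with the Original Computation}

\subsection{Twisted Sectors}

Theorem~\ref{thm:ring}(i) with all $k_j=0$ gives the value $1/25$ obtained in
\cite[\S5]{PP}, both for point sectors and for curve sectors with an
obstruction line bundle. Proposition~\ref{prop:summands} selects the same
normal direction as the tables of eigenvectors there.

The point sectors with nonzero $3$-point function are counted as follows. There
are $120$ of the form $(g,g^{-1},1)$, and as many for each other position of the
identity. For the rest, all $\iota(g_j)=1$. After one of the $10$ sets $I(\bg)$
is chosen, the exponents $a_i(g_j)$ form a $3\times3$ matrix with entries in
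$\{0,\dots,4\}$ and with all row and column sums $5$. If the row of $g_3$ is a
given permutation of $(3,1,1)$, $(1,2,2)$, $(0,1,4)$ or $(0,2,3)$, there are
respectively $13$, $14$, $8$ or $10$ such matrices. The first two patterns give
$10\cdot3\cdot(13+14)=810$ triples. These are the triples with
$\iota(g_1g_2)=2$, and their number is the one stated in \cite[\S5.1]{PP}. The
last two patterns give $10\cdot6\cdot(8+10)=1080$ further ordered triples, for
which $X_{(g_3)}$ is a curve. Theorem~\ref{thm:ring} covers all of them.

\subsection{Normalizations}

For $\eta=c\,h$, formula \eqref{eq:degree} gives $\int^{orb}\eta=c/25$ on a
curve sector and $\int_X^{orb}\eta^3=c^3/25$. The value $1/5$ given for the
first integral in \cite[\S5.2]{PP} corresponds to $c=5$. For that class the
second integral is $5$. The value $1$ in \cite[\S6]{PP} comes from counting an
intersection of coordinate hyperplanes without orbifold multiplicities, and no
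single generator $\eta$ has both of the stated values.

The toric form used in \cite[\S6.1]{PP} in place of $\Omega$ is $\pm125\,\Omega$.
With that form, Theorem~\ref{thm:middle} gives
$$
-\frac{625\,(2\pi\ii)^3}{6\,(\psi^5+5^5)}\qquad\text{and}\qquad
\frac{625\,(2\pi\ii)^3}{2\,(\psi^5+5^5)}
$$
for the integrals over $X$ of the products with $k=0$ and $k=1$. The values
$-5000\pi^4/(3(\psi^5+5^5))$ and $5000\pi^4/(\psi^5+5^5)$ in \cite{PP} are these
two numbers multiplied by $2\pi\ii$. The formula quoted there carries the fourth
power of $2\pi\ii$, whereas the third power occurs when residues and integrals
are normalized as in Section~\ref{sec:middle}. This common factor does not
affect the isomorphism class of the ring.

\end{document}
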